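\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\GG}{{\mathbb G}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\ox}{\otimes}
\newcommand{\too}{\longrightarrow}
\newcommand{\bw}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
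\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\UT}{UT}

\begin{document}

\title[Mapping class groups of projective manifolds]{On the mapping
class groups of simply connected projective manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 14F45; Secondary: 55P62, 57S05, 32Q15.}
\keywords{Mapping class group, K\"ahler manifold, arithmetic group,
rational homotopy.}

\begin{abstract}
We consider the realization problem for the mapping class group of a
simply connected compact K\"ahler manifold $M$ of dimension at least
three. By a theorem of Sullivan, its image $S_M$ in
$\Aut H_*(M,\ZZ)$ is commensurable with an arithmetic group, and the
Torelli group $T_M$ is finite--by--nilpotent. We prove that every
arithmetic group is commensurable with $S_M$ for some projective $M$,
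and that every finitely generated torsion--free nilpotent group embeds
in some $T_M$. We also determine the semisimple $\QQ$--groups which
occur as factors when an ample class is required to be fixed: they are
those whose real Lie algebra has a compact Cartan subalgebra. Thus
every form of $E_8$ occurs, while $\SL_m$ does not for $m\geq 3$.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:introduction}

The K\"ahler condition restricts the topology of a manifold in many
ways. Our purpose is to find out how far it restricts the mapping
class group when the manifold is simply connected.

Let $M$ be a simply connected compact K\"ahler manifold of complex
dimension at least three. Its mapping class group
$\Gamma_M=\pi_0\,{\rm Diff}^+(M)$ fits in an exact sequence
\[
1\too T_M\too \Gamma_M\too S_M\too 1\, ,
\]
where $S_M$ is the image of $\Gamma_M$ in $\Aut H_*(M,\ZZ)$ and $T_M$
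is the \emph{Torelli group}. Two groups will be called
\emph{commensurable} if they have isomorphic subgroups of finite
index. Sullivan \cite{Su} proved that $S_M$ is commensurable with an
arithmetic subgroup of a linear algebraic $\QQ$--group, and that
$T_M$ modulo a finite subgroup is a lattice in a unipotent group.

It is natural to ask which groups occur. For hypersurfaces, $S_M$ is
commensurable with an integral orthogonal or symplectic group
\cite{Bea}. Kreck and Su \cite{KS} showed that $T_M$ can be infinite,
contrary to what had been asserted. Hain \cite{Ha}, who surveys the
subject and its open problems, found abelian quotients of $T_M$ of
large rank for threefolds. He also proved that the automorphisms of
$H^*(M,\RR)$ fixing the Pontryagin classes and a K\"ahler class form a
reductive group. To our knowledge, no converse to the theorems of
Sullivan and Hain was known for K\"ahler manifolds.

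We show first that arithmeticity is the only restriction on the
commensurability class of $S_M$ (see Theorem \ref{thm:arithmetic}):

\begin{thm} \label{thm:A}
A group is commensurable with $S_M$, for some simply connected compact
K\"ahler manifold $M$ of dimension at least three, if and only if it
is commensurable with an arithmetic group. The manifold $M$ can always
be chosen to be projective.
\end{thm}

The algebraic group here is arbitrary; it need not be reductive.

The answer changes if a polarization is fixed. Let $M$ be projective
and let $\omega\in H^2(M,\QQ)$ be an ample class. Denote by
$\cA(M,\omega)$ the algebraic $\QQ$--group of automorphisms of the
graded algebra $H^*(M,\QQ)$ which fix $\omega$ and the Pontryagin
classes, and by $\cA(M,\omega)^\circ$ its identity component. The
stabilizer $S_{M,\omega}\subset S_M$ of $\omega$ maps, with finite
kernel, onto an arithmetic subgroup of $\cA(M,\omega)$. The next
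result is proved in Sections \ref{sec:CM} and \ref{sec:ample}.

\begin{thm} \label{thm:B}
Let $G$ be a connected semisimple $\QQ$--group of adjoint type, with
Lie algebra $\fg$. The following are equivalent:
\begin{enumerate}
\item[(i)] $G$ is a quotient of $\cA(M,\omega)^\circ$ for some simply
connected projective manifold $M$ and some ample class $\omega$;
\item[(ii)] $\fg\ox\RR$ has a compact Cartan subalgebra.
\end{enumerate}
\end{thm}

In Section \ref{sec:Torelli} we turn to the Torelli group. Working
with minimal models, we determine its possible torsion--free subgroups
(see Theorem \ref{thm:Torelli}):

\begin{thm} \label{thm:C}
A torsion--free group embeds in $T_M$, for some simply connected
compact K\"ahler manifold $M$ of dimension at least three, if and only
if it is finitely generated and nilpotent. One can take for $M$ the
product of a projective space and a smooth surface in $\PP^3$.
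\end{thm}

Theorems \ref{thm:A} and \ref{thm:B} both rest on Proposition
\ref{prop:cut}, which cuts the symmetry group of a cohomology ring
down to the stabilizer of any finite set of algebraic classes of
degree at least four. The idea of recording linear algebra data in the
cohomology ring of a K\"ahler manifold, by means of blow--ups, Kummer
varieties and projective bundles, is due to Voisin \cite{V1,V2}.
Condition (ii) of Theorem \ref{thm:B} is familiar from Simpson's
groups of Hodge type \cite{Sim} and from the classification of
Mumford--Tate groups \cite{GGK}. Its necessity follows from the usual
Hodge theoretic argument, and the main point is its sufficiency.

The following consequence is proved at the end of Section
\ref{sec:ample}.

\begin{cor} \label{cor:E8}
There is a simply connected projective manifold $M$, with an ample
class $\omega$, such that a subgroup of finite index of $S_{M,\omega}$
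maps onto a subgroup of finite index of the Chevalley group
$E_8(\ZZ)$. For $m\geq 3$, the group $\SL_m(\ZZ)$ is commensurable
with some $S_M$, but with no $S_{M,\omega}$.
\end{cor}

\section{The mapping class group of $M$} \label{sec:mcg}

From now on cohomology has rational coefficients unless others are
indicated. A class is \emph{algebraic} if it is a rational linear
combination of classes of subvarieties. We shall use repeatedly that a
surjective homomorphism of linear algebraic $\QQ$--groups takes
arithmetic subgroups to arithmetic subgroups \cite{Bo}.

For a closed connected oriented manifold $M$, let $\cA(M)$ be the
algebraic group of automorphisms of the graded algebra $H^*(M)$ which
fix the Pontryagin classes and act trivially in the top degree. Its
Lie algebra $\fa(M)$ consists of the derivations of degree zero which
annihilate the Pontryagin classes and the top degree. If $\mathbf t$
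is a set of cohomology classes, $\cA(M,\mathbf t)$ denotes the
subgroup fixing each of them, and $\fa(M,\mathbf t)$ its Lie algebra.
This agrees with the notation of the introduction.

The group $\cE(M)$ of homotopy classes of automorphisms of the
rational minimal model of a simply connected $M$ is a linear algebraic
$\QQ$--group. An automorphism is homotopic to the identity if and only
if it has the form $\exp[d,\eta]$, with $\eta$ a derivation of degree
$-1$. The kernel of the action of $\cE(M)$ on $H^*(M)$ is unipotent
\cite[\S\S 6, 10]{Su}. Let $\cE^p(M)\subset\cE(M)$ be the inverse
image of $\cA(M)$.

\begin{thm}[{\cite[\S 13]{Su}; see also \cite{Ha}}]
\label{thm:Sullivan}
Let $M$ be a closed simply connected manifold of real dimension at
least five. There is a linear algebraic $\QQ$--group $\cG(M)$, an
extension of $\cE^p(M)$ by a quotient of the vector group
$\bigoplus_j H^{4j-1}(M)$, such that the natural map
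$\Gamma_M\to\cE^p(M)(\QQ)$ lifts to a homomorphism
$\Gamma_M\to\cG(M)(\QQ)$ with finite kernel and arithmetic image.
\hfill $\Box$
\end{thm}

\begin{prop} \label{prop:arith}
Let $M$ be a simply connected compact K\"ahler manifold of dimension
at least three. The image of $S_M$ in $\cA(M)(\QQ)$ is an arithmetic
subgroup, commensurable with $S_M$. If $\omega$ is an ample class, the
same holds for $S_{M,\omega}$ and $\cA(M,\omega)$. Moreover, every
torsion--free subgroup of $T_M$ is finitely generated and nilpotent.
\end{prop}

\begin{proof}
The manifold $M$ is formal over $\QQ$ by \cite{DGMS} and
\cite[\S 12]{Su}, so each automorphism of $H^*(M)$ lifts to the
minimal model. Hence the image of $\cG(M)\to\cA(M)$ contains
$\cA(M)^\circ(\QQ)$, which is Zariski dense in $\cA(M)^\circ$. This
image therefore has finite index, and Theorem \ref{thm:Sullivan} shows
that the image of $S_M$ is arithmetic in $\cA(M)$. Its intersection
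with $\cA(M,\omega)$ is then arithmetic in that subgroup.

The kernel of $S_M\to\cA(M)(\QQ)$ is finite. The group $S_M$ is
residually finite, because it acts faithfully on a finitely generated
abelian group. So a subgroup of finite index maps injectively.

Finally, a torsion--free subgroup of $T_M$ embeds in an arithmetic
subgroup of the unipotent group $\ker(\cG(M)\to\cA(M))$. The latter
subgroup is finitely generated and nilpotent, and so are all its
subgroups.
\end{proof}

This gives the ``only if'' parts of Theorems \ref{thm:A} and
\ref{thm:C}.

\section{Automorphisms of the cohomology ring} \label{sec:ring}

We begin with a known consequence of the hard Lefschetz theorem.

\begin{lemma}[\cite{Bl,Me}] \label{lem:negative}
If $X$ is a simply connected compact K\"ahler manifold, every
derivation of $H^*(X)$ of negative degree is zero.
\end{lemma}

\begin{proof}
Extend the derivation $\delta$ to real coefficients. Let $n=\dim X$
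and let $\omega$ be a K\"ahler class. As $H^1(X)=0$, the class
$\delta\omega$ is a scalar, and $\omega^{n+1}=0$ forces it to vanish.
If $v$ is primitive of degree $j\leq n$, then $\omega^{n-j+1}v=0$, and
so $\omega^{n-j+1}\delta v=0$. Since $\delta v$ has degree less than
$j$, hard Lefschetz gives $\delta v=0$. The primitive classes and
$\omega$ generate the algebra.
\end{proof}

\begin{lemma} \label{lem:preserve}
Let $X$ be as in Lemma \ref{lem:negative}, and let $R\supset H^*(X)$
be a graded commutative algebra which is a free $H^*(X)$--module, with
a basis consisting of $1$ and homogeneous elements of positive degree.
Then every derivation of $R$ of degree zero preserves $H^*(X)$.
\end{lemma}

\begin{proof}
For $x\in H^*(X)$ write $Dx=\sum_b\delta_b(x)\,b$, where $b$ runs over
the basis. Up to a sign depending on the degree of $x$, the map
$\delta_b$ is a derivation of $H^*(X)$ of degree $-\deg b$. It
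vanishes for $b\neq 1$ by Lemma \ref{lem:negative}.
\end{proof}

\begin{lemma} \label{lem:bundle}
Let $t$ be a homogeneous algebraic class of positive degree on a
projective manifold $X$. There is an algebraic vector bundle $E$ on
$X$, of rank $r\geq 3$, with $\ch(E)=r+Nt$ for some integer $N>0$.
\end{lemma}

\begin{proof}
The Chern character maps $K_0(X)\ox\QQ$ onto the rational Chow ring
\cite[Example 15.2.16]{Fu}. So $Nt=\ch(x)$ for some $x\in K_0(X)$ and
$N>0$. Consider the elements $y\in K_0(X)$ such that $y+r$ is the
class of a vector bundle for all large $r$. They form a submonoid, and
it is enough to see that this submonoid contains $-[F]$ for every
vector bundle $F$.

For $a$ large there is a surjection $\cO(-a)^{\oplus b}\to F$. If $F'$
is its kernel, then $-[F]=[F']-b[\cO(-a)]$. Since $\cO(a)$ is globally
generated, $\cO(-a)$ is a subbundle of a trivial bundle. Hence
$-[\cO(-a)]$ lies in the submonoid, and so does $-[F]$.
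\end{proof}

\begin{prop} \label{prop:cut}
Let $X$ be a simply connected projective manifold, and let
$\mathbf t=\{t_1,\ldots,t_s\}$ be a set of homogeneous algebraic
classes of degrees at least four. There are a simply connected
projective manifold $M$, fibred over $X$, and an isomorphism
\[
\cA(X,\mathbf t)^\circ\,\cong\,\cA(M)^\circ
\]
of $\QQ$--groups. Under it, an element acting trivially on $H^2(X)$
acts trivially on $H^2(M)$.
\end{prop}

\begin{proof}
Choose bundles $E_i$ with $\ch(E_i)=r_i+N_it_i$ as in Lemma
\ref{lem:bundle}, and let
\[
M=\PP(E_1)\times_X\cdots\times_X\PP(E_s)
\]
be the fibre product of the bundles of lines. It is projective and
simply connected. If $\xi_i=c_1(\cO_{\PP(E_i)}(1))$, then
\begin{equation} \label{eqn:ring}
H^*(M)=\frac{H^*(X)[\xi_1,\ldots,\xi_s]}{(f_1(\xi_1),\ldots,f_s(\xi_s))}\, ,
\qquad f_i(\xi)=\sum_{k=0}^{r_i}c_k(E_i)\,\xi^{r_i-k}\, .
\end{equation}
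The monomials $\prod\xi_i^{a_i}$ with $a_i<r_i$ form a basis over
$H^*(X)$. The Euler sequences give
\begin{equation} \label{eqn:ch}
\ch(TM)=\ch(TX)+\sum_i\big(e^{\xi_i}(r_i+N_it_i)-1\big)\, .
\end{equation}
Recall that fixing the rational Pontryagin classes amounts to fixing
the components $\ch_{2j}$ of the Chern character of the tangent
bundle.

An element of $\cA(X,\mathbf t)$ fixes each $\ch(E_i)$, hence each
$c_k(E_i)$. By eqn.\ \eqref{eqn:ring} it extends to an automorphism of
$H^*(M)$ fixing the $\xi_i$. The extension is trivial in the top
degree, and it fixes the Pontryagin classes by eqn.\ \eqref{eqn:ch}.
This defines an injective homomorphism $\cA(X,\mathbf t)\to\cA(M)$
with the asserted property on $H^2$. It remains to show that it is
surjective on Lie algebras.

Let $D\in\fa(M)$. By Lemma \ref{lem:preserve} it preserves $H^*(X)$.
Write
\[
D\xi_i=b_i+\sum_j\lambda_{ij}\xi_j\, ,\qquad
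b_i\in H^2(X),\quad\lambda_{ij}\in\QQ\, .
\]
As the $t_i$ have degree at least four, eqn.\ \eqref{eqn:ch} shows
that $\ch_2(TM)\equiv\frac12\sum r_i\xi_i^2$ modulo $H^4(X)$.
Therefore $\sum r_i\xi_iD\xi_i\in H^4(X)$. Both $\xi_i$ and $\xi_i^2$
belong to the basis, and their coefficients give $b_i=0$ and
$\lambda_{ii}=0$. Applying $D$ to the $i$--th relation, we now get
\[
\sum_{j\neq i}\lambda_{ij}f_i'(\xi_i)\,\xi_j
+\sum_{k\geq 1}D(c_k(E_i))\,\xi_i^{r_i-k}=0\, .
\]
Only basis monomials appear here. The coefficient of
$\xi_i^{r_i-1}\xi_j$ is $r_i\lambda_{ij}$, so $\lambda_{ij}=0$, and
then $D(c_k(E_i))=0$ for all $k$. Thus $D$ annihilates every $\xi_i$
and every $t_i$. By eqn.\ \eqref{eqn:ch} it annihilates the Pontryagin
classes of $X$. A top class of $M$ is the product of a top class of
$X$ and $\prod\xi_i^{r_i-1}$, so $D$ also annihilates the top degree
of $H^*(X)$. Hence $D$ comes from $\fa(X,\mathbf t)$.
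\end{proof}

\section{Kummer manifolds and arithmetic groups} \label{sec:Kummer}

Let $A$ be an abelian variety of dimension $n\geq 3$. Blow up its
points of order dividing two, and divide by the involution $-1$. The
result is the \emph{Kummer manifold} $X$ of $A$, which is projective
and simply connected \cite{Sp}. Its cohomology is the invariant part
of the cohomology of the blow--up:
\begin{equation} \label{eqn:Kummer}
H^*(X)=\bw^{\rm even}H^1(A)\ \oplus
\bigoplus_{p\in A[2]}\ \bigoplus_{j=1}^{n-1}\QQ\,e_p^j\, .
\end{equation}
Here $e_p$ is the class of the exceptional divisor over $p$. We have
$e_pe_q=0$ for $p\neq q$, $e_p\cdot\bw^2H^1(A)=0$ and $e_p^n\neq 0$.

\begin{lemma} \label{lem:Kummer}
The group $\SL(H^1(A))$ acts on $H^*(X)$, fixing the $e_p$, through a
homomorphism to $\cA(X)$ which is an isomorphism on Lie algebras.
\end{lemma}

\begin{proof}
The action exists by eqn.\ \eqref{eqn:Kummer}, and its kernel is
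finite. Away from the exceptional divisors, $TX$ becomes trivial on a
double cover. So the rational Pontryagin classes are linear
combinations of the $e_p^j$ with $1\leq j\leq n$, and they are fixed.

Conversely, let $D\in\fa(X)$. For $b\in\bw^2H^1(A)$ write
\[
Db=D'b+\sum_p\mu_p(b)e_p\, ,\qquad De_p=a_p+\sum_q\lambda_{pq}e_q\, ,
\]
with $D'b,\,a_p\in\bw^2H^1(A)$. From $e_pb=0$ we get
$a_pb+\mu_p(b)e_p^2=0$ for all $b$, whence $\mu_p=0$ and $a_p=0$. From
$e_pe_q=0$ we get $\lambda_{pq}=0$ for $p\neq q$, and $D(e_p^n)=0$
gives $\lambda_{pp}=0$.

The one--parameter group $\exp(zD)$ therefore acts on
$\bw^2H^1(A,\CC)$. It preserves the set $\{b\mid b^2=0\}$, which is
the cone over the Grassmannian of two--planes. The identity component
of the automorphism group of this Grassmannian is the projective
linear group \cite{Ch}. So $D$ is induced by an endomorphism of
$H^1(A,\CC)$. This endomorphism is unique, hence rational, and it has
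trace zero because $D$ vanishes in the top degree.
\end{proof}

\begin{thm} \label{thm:arithmetic}
Let $\Delta$ be an arithmetic subgroup of a linear algebraic
$\QQ$--group $G$. Then $\Delta$ is commensurable with $S_M$ for some
simply connected projective manifold $M$ of dimension at least three.
\end{thm}

\begin{proof}
Passing to a subgroup of finite index and to its Zariski closure, we
may assume that $G$ is connected and that $\Delta$ is Zariski dense in
it. A $\QQ$--character of $G$ has finite image on $\Delta$, so all
such characters are trivial.

Choose a non--zero faithful representation $U$ of $G$ over $\QQ$, and
put
\[
V=(U\oplus U^*)\ox_\QQ\QQ(i)\, ,
\]
regarded as a $\QQ$--vector space. Let $Z$ be the torus of elements of
norm one of $\QQ(i)$, and let $H$ be the image of $Z\times G$ in
$\GL(V)$. The map $Z\times G\to H$ has finite kernel, and $H$ has no
non--trivial $\QQ$--character. The tensor product of the canonical
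element of ${\rm Sym}^2(U\oplus U^*)$ with $1\wedge i$ is a
nondegenerate element $\eta\in\bw^2V$ fixed by $H$. Thus
$H\subset\Sp(V,\eta)$.

By Chevalley's theorem, $H$ is the stabilizer of a line in a
$\QQ$--representation of $\Sp(V,\eta)$. As $H$ acts trivially on this
line, it is the stabilizer of a vector. Every representation of
$\Sp(V,\eta)$ embeds in a direct sum of tensor powers of $V$. Hence
$H$ is the common stabilizer in $\Sp(V,\eta)$ of finitely many
non--zero tensors $\tau_j\in V^{\ox k_j}$. The $k_j$ are even because
$-1\in H$. After tensoring with copies of $\eta$, we may assume that
they all equal one even integer $k\geq 4$.

Let $A$ be a power of the elliptic curve $\CC/\ZZ[i]$ with
\[
H^1(A)\cong V\ox\QQ^k
\]
as $\QQ(i)$--vector spaces. An element $z\in Z(\RR)$ acts on
$H^{p,q}(A)$ by $z^{p-q}$. In particular $H^{1,1}(A)$ is defined over
$\QQ$, so it is spanned by divisor classes. Since $H^{p,p}(A)$ is
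spanned by products of elements of $H^{1,1}(A)$, every $Z$--invariant
rational class is a polynomial in divisor classes. By eqn.\
\eqref{eqn:Kummer} it defines an algebraic class on the Kummer
manifold $X$ of $A$.

Regard the $\tau_j$ as elements of the summand $V^{\ox k}$ of
$\bw^k(V^{\oplus k})=H^k(A)$. For a symmetric $k\times k$ matrix $s$,
put $\eta_s=\eta\ox s\in\bw^2(V\ox\QQ^k)$. Let $\mathbf t$ consist of
the $\tau_j$ and the squares $\eta_s^2$, where $s$ runs over a basis
of the symmetric matrices formed by invertible ones. These classes are
$H$--invariant, hence algebraic, and they have degree at least four.

We claim that $\fa(X,\mathbf t)$ is the Lie algebra of $H$. By Lemma
\ref{lem:Kummer}, an element $D\in\fa(X,\mathbf t)$ is an endomorphism
of $V\ox\QQ^k$. For $s$ in our basis, $\eta_s\cdot D\eta_s=0$.
Multiplication by the nondegenerate element $\eta_s$ is injective on
$H^2(A)$, since $\dim A\geq 3$. So $D\eta_s=0$ for $s$ in the basis,
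and then for all symmetric $s$. Viewing $\eta_s$ as a map from
$H^1(A)^*$ to $H^1(A)$, we see that $D$ commutes with
$\eta_s\circ\eta_1^{-1}=1\ox s$. The symmetric matrices generate the
full matrix algebra, so $D=D_0\ox 1$. Now $D_0$ annihilates $\eta$ and
the $\tau_j$, which proves the claim.

Let $M$ be the manifold given by Proposition \ref{prop:cut} for $X$
and $\mathbf t$. We have obtained an isogeny
\[
Z\times G\too\cA(X,\mathbf t)^\circ\cong\cA(M)^\circ\, .
\]
As $Z(\RR)$ is compact, $\{1\}\times\Delta$ is arithmetic in
$Z\times G$. Its image is arithmetic in $\cA(M)$, and a torsion--free
subgroup of finite index maps injectively. The theorem now follows
from Proposition \ref{prop:arith}.
\end{proof}

\section{Lie algebras and complex multiplication} \label{sec:CM}

In this section $G$ is a non--trivial connected semisimple
$\QQ$--group of adjoint type such that $\fg\ox\RR$ has a compact
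Cartan subalgebra. We place $\fg$ inside the cohomology of an abelian
variety in such a way that its invariant tensors become algebraic. The
Hodge structure on $\fg$ which appears is of the kind used in
\cite[Chapter IV]{GGK}. That Hodge structures of CM type occur in the
cohomology of abelian varieties is known (see \cite{Ab}). The
construction below is arranged so that all the classes we need are
Lefschetz classes in the sense of \cite{Mi}, that is, polynomials in
divisor classes.

\begin{prop} \label{prop:CM}
There are an abelian variety $A$ of dimension $d\geq 2$, an ample
class $\lambda$ on $A$, an even integer $\ell\geq 2$ and a linear map
$j\colon\fg\to H^1(A)^{\ox\ell}$ with the following properties:
\begin{enumerate}
\item[(i)] If $\psi(x,y)=\int_Axy\lambda^{d-1}$, then
$j^*\psi^{\ox\ell}$ is a non--zero multiple of the Killing form. In
particular $j$ is injective.
\item[(ii)] For every $G$--invariant $\tau\in\fg^{\ox r}$, the class
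$j^{\ox r}(\tau)\in H^{\ell r}(A^{\ell r})$ is algebraic.
\end{enumerate}
\end{prop}

\begin{proof}
\textbf{Step 1: a torus in $G$.}
The regular semisimple elements of $\fg\ox\RR$ with compact
centralizer form a non--empty open set. Taking a rational point of it,
we get a maximal $\QQ$--torus $T\subset G$ with $T(\RR)$ compact. Let
$F\subset\CC$ be its splitting field. The group
$\Sigma={\rm Gal}(F/\QQ)$ acts faithfully on the cocharacter lattice
$X_*(T)$, and complex conjugation $c$ acts by $-1$. So $c$ is
non--trivial and central, and $F$ is a CM field.

Choose a Cartan involution $\theta$ of $\fg\ox\RR$ which is the
identity on the Lie algebra of $T$. Since $G$ is adjoint, $\theta$ is
an element of $T(\CC)$ of order at most two. Hence
\[
\theta=\mu(-1)\qquad\text{for some }\mu\in X_*(T)\, .
\]

\textbf{Step 2: a torus acting on an abelian variety.}
Identify $\Sigma$ with the set of embeddings of $F$ in $\CC$. Choose a
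CM type $\Phi\subset\Sigma$ containing $1$, and let $\Phi'$ be
obtained from it by replacing $1$ with $c$. Let
$A_0=A_\Phi\times A_{\Phi'}$ be a product of abelian varieties with
complex multiplication by $F$ of these two types. Let $\lambda_0$ be a
product of polarizations whose Rosati involutions induce $c$ on $F$
(see \cite[\S 22]{Mu}). Then $H_0=H^1(A_0)\cong F\oplus F$ is a
representation of the $\QQ$--torus
\[
L=\{(a,a')\in({\rm Res}_{F/\QQ}\GG_m)^2\mid
a\bar a=a'\bar a'\in\GG_m\}\, .
\]
Put $\nu(a,a')=a\bar a$. An element $g\in L$ multiplies $\lambda_0$ by
$\nu(g)$. Therefore the form $\psi_0$ on $H_0$, defined from
$\lambda_0$ as in (i), satisfies $\psi_0(gx,gy)=\nu(g)\psi_0(x,y)$.

The lattice $X_*(L)$ consists of the pairs $(n,n')\in\ZZ[\Sigma]^2$
for which $(1+c)n$ and $(1+c)n'$ are equal to the same multiple of
$\sum_{\sigma\in\Sigma}\sigma$. For such a pair, $n-n'=(1-c)v$ with
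$v\in\ZZ[\Sigma]$, and $\frac12(n-n')\mu=v\mu$. So
\[
(n,n')\longmapsto\tfrac12(n-n')\,\mu
\]
is a $\Sigma$--equivariant map $X_*(L)\to X_*(T)$. It defines a
$\QQ$--homomorphism $\varphi\colon L\to T$, which is trivial on the
scalars $\GG_m\subset L$. The cocharacter
$\mu_0=(\sum_{\sigma\in\Phi}\sigma,\sum_{\sigma\in\Phi'}\sigma)$ has
weight $1$ on $H^{1,0}(A_0)$ and weight $0$ on $H^{0,1}(A_0)$, and
\[
\varphi\circ\mu_0=\tfrac12(1-c)\mu=\mu\, .
\]
The Weil operator of $H_0$ is $J=-i\,\mu_0(-1)\in L(\RR)$.
Consequently,
\begin{equation} \label{eqn:Weil}
\varphi(J)=\theta\, ,\qquad\nu(J)=1\, .
\end{equation}

\textbf{Step 3: the embedding.}
Let $\chi_\sigma,\chi'_\sigma$, $\sigma\in\Sigma$, be the weights of
$L$ on $H_0\ox\CC$, written additively. Then
\begin{equation} \label{eqn:weights}
\chi_\sigma+\chi_{c\sigma}=\chi'_\sigma+\chi'_{c\sigma}=\nu\, ,
\end{equation}
and $\nu$ together with the $\chi_\sigma,\chi'_\sigma$ for
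$\sigma\in\Phi$ is a basis of the character lattice. Let $L$ act on
$\fg$ through $\varphi$, and let $\alpha$ be one of its weights. By
eqn.\ \eqref{eqn:weights}, for every large $k$ the character
$\alpha+k\nu$ is a sum of weights of $H_0$. Restricting to the
scalars, we see that the sum has $2k$ terms. So $\alpha+k\nu$ occurs
in $(H_0^{\oplus m})^{\ox 2k}$ with multiplicity at least $m$. Take
$\ell=2k$ large and $m\geq\dim\fg$. There is then an injective linear
map $j_0\colon\fg\to(H_0^{\oplus m})^{\ox\ell}$ with
\begin{equation} \label{eqn:equiv}
g\cdot j_0(x)=\nu(g)^{k}\,j_0(\varphi(g)x)\, ,\qquad g\in L\, .
\end{equation}
It can be taken to be rational, because injectivity is a Zariski open
condition on the space of maps satisfying eqn.\ \eqref{eqn:equiv}.

Let $Q$ be minus the Killing form. Write the pull--back of
$(\psi_0^{\oplus m})^{\ox\ell}$ under $j_0$ as $Q(sx,y)$, with
$s\in{\rm End}(\fg)$. Both forms are symmetric and
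$\varphi(L)$--invariant, so $s$ is self--adjoint for $Q$ and commutes
with $\varphi(L)$. The form $Q(x,\theta y)$ is an inner product. So is
$Q(sx,\theta y)$, by eqn.\ \eqref{eqn:Weil}, since $\psi_0(x,Jy)$ is
symmetric and definite and $\ell$ is even. Hence $s$ is diagonalizable
with positive real eigenvalues. This means that $\QQ[s]$ is a product
of totally real fields in which $s$ is totally positive. By Siegel's
theorem \cite{Sie},
\[
s^{-1}=u_1^2+u_2^2+u_3^2+u_4^2\, ,\qquad u_a\in\QQ[s]\, .
\]
Let $A=A_0^{4m}$ with the product polarization $\lambda$, and define
\[
j=(j_0u_1,\ldots,j_0u_4)\colon\fg\too
\big((H_0^{\oplus m})^{\ox\ell}\big)^{\oplus 4}\subset
H^1(A)^{\ox\ell}\, .
\]
The form $\psi$ is a positive multiple of $\psi_0^{\oplus 4m}$, the
four summands are orthogonal, and $\sum_aQ(su_ax,u_ay)=Q(x,y)$. This
proves (i).

\textbf{Step 4: algebraicity.}
The map $j$ also satisfies eqn.\ \eqref{eqn:equiv}. If $\tau$ is
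$G$--invariant, then $j^{\ox r}(\tau)$ has weight $kr\nu$ in
$H^*(A^{\ell r})$, which is the exterior algebra on a sum of copies of
$H_0$. A monomial in weight vectors whose weight is a multiple of
$\nu$ has as many factors of weight $\chi_\sigma$ as of weight
$\chi_{c\sigma}$, and likewise for the $\chi'_\sigma$. It is therefore
a product of elements of $H^2$ of weight $\nu$. The weight $\nu$ part
of $H^2$ is defined over $\QQ$, and it is of type $(1,1)$ because
$\mu_0$ has weight one on it. So it is spanned by divisor classes, and
(ii) follows.
\end{proof}

\section{The stabilizer of an ample class} \label{sec:ample}

The group $G$ of Section \ref{sec:CM} need not act on the cohomology
ring of $A^\ell$, since the elements of $j(\fg)$ are sums of products
of classes of lower degree. We now move $j(\fg)$ to a manifold in
which this obstacle disappears.

\begin{prop} \label{prop:B}
Let $G$ be as in Section \ref{sec:CM}. There are a simply connected
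projective manifold $B$, a homomorphism $G\to\cA(B)$ acting trivially
on $H^2(B)$, and a $G$--equivariant embedding
$\fg\subset H^{\ell+2}(B)$, with $\ell\geq 2$ even, such that every
$G$--invariant element of $\fg^{\ox r}$ is an algebraic class on
$B^r$.
\end{prop}

\begin{proof}
Take $A$, $\lambda$, $\ell$ and $j$ as in Proposition \ref{prop:CM}.
Embed $A/\{\pm1\}$ in a projective space so that the hyperplane class
pulls back to a multiple of $\lambda$. A general linear section $C$ of
dimension one is smooth and misses the finitely many singular points.
Its inverse image $\widetilde C\subset A$ is an \'etale double cover
of $C$. It is connected, being a complete intersection of ample
divisors. The anti--invariant part $H^-$ of $H^*(\widetilde C)$ is
thus concentrated in degree one. Restriction maps $H^1(A)$ to $H^-$,
and it pulls the intersection form back to a positive multiple of
$\psi$.

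Let $Y$ be the quotient of $\widetilde C^{\,\ell}$ by the free action
of the group
$\{(\varepsilon_i)\in\{\pm1\}^\ell\mid\prod\varepsilon_i=1\}$. It is
an \'etale double cover of $C^\ell$, and
\[
H^*(Y)=R\oplus W\, ,\qquad R=H^*(C^\ell)\, ,\qquad
W=(H^-)^{\ox\ell}\subset H^\ell(Y)\, .
\]
Here $W$ is the anti--invariant part for the covering involution. As
it lies in a single degree, $R^{>0}\cdot W=0$. The product of two
elements of $W$ lies in the top degree, and is given by the
intersection form. Hence every isometry of $W$, extended by the
identity on $R$, is an automorphism of $H^*(Y)$.

By Proposition \ref{prop:CM}(i), the map $j$ embeds $\fg$ in $W$ as a
subspace on which the intersection form is a non--zero multiple of the
Killing form. Let $G$ act on this subspace by the adjoint
representation, and trivially on its orthogonal complement in $W$.
This defines an action of $G$ on the algebra $H^*(Y)$ which is trivial
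on $R$.

Embed $\iota\colon Y\to\PP^N$, with codimension $e\geq 2$, by a power
of an ample line bundle pulled back from $C^\ell$. The hyperplane
class, the Chern classes of $Y$ and those of the normal bundle all lie
in $R$. Let $\pi\colon B\to\PP^N$ be the blow--up along $Y$; it is
simply connected. Let $i\colon P\to B$ be the exceptional divisor,
$q\colon P\to Y$ the projection, and $\zeta=i^*[P]$. The action of $G$
extends to $H^*(P)$, fixing $\zeta$.

The ring $H^*(B)$ has the following description (see
\cite[\S 6.7, Example 8.3.9]{Fu}; the formulas hold equally in
cohomology). The map $(\pi^*,i_*)$ from $H^*(\PP^N)\oplus H^{*-2}(P)$
to $H^*(B)$ is surjective. Its kernel consists of the pairs
$(\iota_*y,-c_{e-1}({\mathcal Q})\,q^*y)$, where $y\in H^*(Y)$ and
$\mathcal Q$ is the universal quotient bundle on $P$. The products are
\[
\pi^*a\cdot i_*x=i_*(q^*\iota^*a\cdot x)\, ,\qquad
i_*x\cdot i_*x'=i_*(\zeta xx')\, .
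\]
The map $\iota_*$ is $G$--invariant, because it is determined by
integration against powers of the hyperplane class. So the whole
description is $G$--equivariant, and $G$ acts on the algebra $H^*(B)$.
It acts trivially on $H^2(B)$, which is spanned by $[P]$ and the
hyperplane class, and in the top degree. By \cite[Theorem 15.4]{Fu},
$c(TB)-\pi^*c(T\PP^N)$ is the image under $i_*$ of a polynomial in
$\zeta$ and in the Chern classes of $Y$ and of its normal bundle. So
$G$ fixes the Chern classes of $B$, and it maps to $\cA(B)$.

Finally, $i_*q^*$ embeds $\fg\subset H^\ell(Y)$ equivariantly in
$H^{\ell+2}(B)$. Up to a non--zero scalar, this embedding is the
composition of $j$ with the pull--backs and push--forwards along
\[
A^\ell\longleftarrow\widetilde C^{\,\ell}\too Y\longleftarrow P\too B\, .
\]
The same operations on $r$--th powers preserve algebraic classes. The
last assertion thus follows from Proposition \ref{prop:CM}(ii).
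\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
We may assume that $G$ is non--trivial.

\textbf{(ii) implies (i).}
Let $B$ be as in Proposition \ref{prop:B}, and put $X=B^3$. Identify
$\fg$ with its dual by the Killing form. Let $\kappa\in\fg^{\ox2}$ be
the Casimir tensor, and let $\beta\in\fg^{\ox3}$ correspond to the
bracket. Let $\mathbf t$ consist of $\beta\in H^*(X)$ and the
pull--backs $\kappa_{12},\kappa_{13},\kappa_{23}$ of $\kappa$ under
the three projections to $B^2$. These classes are algebraic, and the
diagonal action gives a homomorphism $G\to\cA(X,\mathbf t)^\circ$.

Let $D\in\fa(X,\mathbf t)$. By Lemma \ref{lem:preserve}, $D$ preserves
the cohomology of each factor, on which it induces derivations
$D_1,D_2,D_3$. Write $\kappa=\sum v_a\ox v^a$, for dual bases of
$\fg$. For $p<q$, the equation $D\kappa_{pq}=0$ reads
\[
\sum_aD_pv_a\ox v^a+\sum_av_a\ox D_qv^a=0\, .
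\]
Reducing either factor modulo $\fg$, we see that $D_p$ and $D_q$
preserve $\fg$. The equation then says that $D_q=-D_p^\dagger$ on
$\fg$, where $\dagger$ is the adjoint for the Killing form. The three
equations together give $D_1=D_2=D_3=-D_1^\dagger$ on $\fg$. Now
$D\beta=0$ means that this endomorphism is a derivation of the Lie
algebra $\fg$.

Restriction to the copy of $\fg$ in the first factor therefore defines
a homomorphism $\cA(X,\mathbf t)^\circ\to\Aut(\fg)^\circ=G$. Applying
Proposition \ref{prop:cut}, we get a simply connected projective
manifold $M$ and homomorphisms
\[
G\too\cA(M)^\circ\too G
\]
whose composition is the identity. The group $G$ acts trivially on
$H^2(X)$, and so on $H^2(M)$. Hence $\cA(M,\omega)^\circ$ maps onto
$G$ for every ample class $\omega$.

\textbf{(i) implies (ii).}
Let $n=\dim M$. For $|z|=1$, let $h(z)$ act on $H^{p,q}(M)$ by
$z^{p-q}$. This is a real algebra automorphism fixing all classes of
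type $(p,p)$, so $h$ is a homomorphism from the circle to
$\cA(M,\omega)^\circ(\RR)$. The group $\cA(M,\omega)$ preserves the
Lefschetz decomposition. It also preserves the form $\Psi$ for which
this decomposition is orthogonal and
\[
\Psi(\omega^ax,\omega^ay)=(-1)^{j(j-1)/2}\int_M\omega^{n-j}xy
\]
for $x,y$ primitive of degree $j$ and $0\leq a\leq n-j$. By the
Hodge--Riemann relations, $\Psi(h(i)x,y)$ is an inner product on
$H^*(M,\RR)$. The transpose of $D\in\fa(M,\omega)\ox\RR$ for this
inner product is $-\Ad h(i)\,D$. So $\fa(M,\omega)\ox\RR$ is
reductive, as in \cite{Ha}, and $\Ad h(i)$ is a Cartan involution of
it.

Let $\bar h$ be the composition of $h$ with the quotient map to
$G(\RR)$. An inner automorphism preserves all ideals, so
$\theta=\Ad\bar h(i)$ is a Cartan involution of $\fg\ox\RR$. Its fixed
algebra $\mathfrak k$ contains the tangent vector of $\bar h$. Choose
a maximal abelian subalgebra $\mathfrak t$ of $\mathfrak k$ containing
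this vector. An element centralizing $\mathfrak t$ is fixed by
$\theta$, so it lies in $\mathfrak k$, and hence in $\mathfrak t$.
Thus $\mathfrak t$ is a compact Cartan subalgebra.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:E8}]
The split real form of $E_8$ has maximal compact subalgebra
$\mathfrak{so}(16)$, of rank eight. The first assertion follows from
Theorem \ref{thm:B} and Proposition \ref{prop:arith}. By Theorem
\ref{thm:arithmetic}, $\SL_m(\ZZ)$ is commensurable with some $S_M$.

Suppose that it is commensurable with $S_{M,\omega}$. The centre of
$\cA(M,\omega)^\circ(\RR)$ is compact, as its Lie algebra is fixed by
the Cartan involution $\Ad h(i)$. So $S_{M,\omega}$ is commensurable
with a lattice in the product of the non--compact simple factors of
the real adjoint group. By Mostow--Margulis rigidity
\cite[Chapter 5]{Zi}, this product has Lie algebra
$\mathfrak{sl}_m(\RR)$. For $m\geq 3$ that algebra has no compact
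Cartan subalgebra, which contradicts Theorem \ref{thm:B}.
\end{proof}

\begin{remark}
Theorem \ref{thm:B} realizes $G$ as a factor. The curves $C$ and
$\widetilde C$ may contribute further non--compact factors, and we do
not claim that $S_{M,\omega}$ itself is commensurable with $G(\ZZ)$.
\end{remark}

\section{The Torelli group of $\PP^n\times S$} \label{sec:Torelli}

Fix $n\geq 1$ and put $m=n+1$. Let $\UT_m$ be the group of upper
triangular unipotent $m\times m$ matrices. Its Lie algebra $\fn$ has
as a basis the elementary matrices $E_{ij}$, $i<j$.

Let $S\subset\PP^3$ be a smooth surface of degree so large that
$b_2^+(S)$ and $b_2^-(S)$ both exceed $m$. Its intersection form is
unimodular and indefinite, so over $\QQ$ it contains $m+1$ orthogonal
hyperbolic planes. The rational homotopy type of such a simply
connected four--manifold is known \cite{NM,Ber}. Let $\LL$ be the free
graded Lie algebra on $H_2(S)$ placed in degree one, and let
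$\Omega\in\LL_2$ be the element given by the cup product form. Then
the minimal model $(\bw V,d)$ of $S$ is the Chevalley--Eilenberg
algebra of $L=\LL/(\Omega)$. That is, $V^{k+1}=L_k^*$, and $d$ is
quadratic and dual to the bracket. In a suitable basis $t,t',a_i,b_i,c_l$
of $H_2(S)$,
\[
\Omega=[t,t']+\sum_{i=1}^m[a_i,b_i]+\Omega_0\, ,
\]
where $\Omega_0$ involves only the $c_l$.

Derivations of $\LL$ annihilating $\Omega$ were used by Berglund and
Madsen \cite{BM} to describe the self--equivalences of highly
connected manifolds. We need an explicit family of them. Put
$\delta=(\ad t)^2=\frac12\ad[t,t]$, a derivation of degree two.

\begin{lemma} \label{lem:theta}
There is a homomorphism $X\mapsto\theta_X$ from $\fn$ to the Lie
algebra of even derivations of $\LL$ annihilating $\Omega$, with the
following property. If $X$ lies on the $k$--th superdiagonal, then
$\theta_X$ has degree $2k$, $\theta_X(t)=0$ and
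$\theta_X(a_j)=\sum_iX_{ij}\,\delta^ka_i$.
\end{lemma}

\begin{proof}
Let $N\subset\LL$ be spanned by the brackets
$[\delta^pa_i,\delta^qb_j]$. The elements $(\ad t)^pg$, where $g$ runs
over the generators other than $t$, freely generate a subalgebra of
$\LL$. So these brackets are linearly independent. Writing
$[\delta^pa_i,\delta^qb_j]=u^pv^q[a_i,b_j]$ makes $N$ a free
$\QQ[u,v]$--module, on which $\delta$ acts as $u+v$. In particular
$\delta$ is injective on $N$.

For $X=E_{ij}$ and $k=j-i$, set
\[
\theta_X(a_j)=\delta^ka_i\, ,\qquad
\theta_X(b_i)=-(-\delta)^kb_j\, ,\qquad
\theta_X(t')=-[t,w_X]\, ,
\]
where
\[
w_X=\frac{u^k-(-v)^k}{u+v}\,[a_i,b_j]\in N\, ,
\]
and let $\theta_X$ vanish on the other generators. Then
\[
\theta_X(\Omega)=-\delta w_X+(u^k-(-v)^k)[a_i,b_j]=0\, .
\]
Extend the definition linearly to $\fn$. Each $\theta_X$ commutes with
$\ad t$ and preserves $N$. The formulas show that
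$[\theta_X,\theta_Y]-\theta_{[X,Y]}$ vanishes on all generators except
possibly $t'$, which it sends to $[t,w]$ for some $w\in N$. Since it
annihilates $\Omega$, we have $\delta w=0$, and so $w=0$.
\end{proof}

\begin{thm} \label{thm:Torelli}
The Torelli group of $M=\PP^n\times S$ contains a subgroup isomorphic
to $\UT_{n+1}(\ZZ)$.
\end{thm}

\begin{proof}
The derivation $\theta_X$ descends to $L$. Minus its transpose extends
to a derivation $\theta_X^*$ of $\bw V$ which preserves $V$ and
commutes with $d$, and $X\mapsto\theta_X^*$ is a homomorphism of Lie
algebras. The minimal model of $M$ is
\[
\bw(x,y)\ox\bw V\, ,\qquad\deg x=2\, ,\quad dy=x^{n+1}\, .
\]
Write $X=X_1+\cdots+X_n$, with $X_k$ on the $k$--th superdiagonal, and
put
\[
D_X=\sum_{k=1}^nx^k\,\theta^*_{X_k}\, ,\qquad D_Xx=D_Xy=0\, .
\]
This is a derivation of degree zero commuting with $d$, and it is
nilpotent in each degree. The map $X\mapsto D_X$ is a homomorphism of
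Lie algebras, so it exponentiates to a $\QQ$--homomorphism
\[
\rho\colon\UT_m\too\cE(M)\, .
\]
By Lemma \ref{lem:negative}, each $\theta^*_{X_k}$ induces zero on
$H^*(S)$. Hence the image of $\rho$ acts trivially on $H^*(M)$, and in
particular it lies in $\cE^p(M)$.

Let us show that $\rho$ is injective. If it were not, there would be a
rational $X\neq 0$ with $\exp D_X$ homotopic to the identity. Then
$D_X=[d,\eta]$ for a derivation $\eta$ of degree $-1$. Restrict this
equation to $\bw V$, project to $\QQ[x]/(x^{n+1})\ox\bw V$, and take
the coefficient of $x^k$. We obtain
\[
\theta^*_{X_k}=[d,\eta_k]\, ,\qquad 1\leq k\leq n\, ,
\]
with $\eta_k$ a derivation of $\bw V$ of degree $-2k-1$. As $d$ is
quadratic, the linear part of $[d,\eta_k]$ depends only on the
component $V^{2k+1}\to\QQ$ of $\eta_k$. This component is an element
of $L_{2k}$, and comparing linear parts shows that
$\theta_{X_k}=\ad z$ on $L$ for some $z\in L_{2k}$.

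Sending $t'$, the $b_i$ and the $c_l$ to zero maps $L$ to the tensor
algebra on $t,a_1,\ldots,a_m$. Since $\theta_{X_k}$ annihilates $t$
and $a_1$, the image $\bar z$ of $z$ commutes with both. So $\bar z$
is a polynomial in $t$ and also a polynomial in $a_1$. Having positive
degree, it vanishes. Thus $\sum_i(X_k)_{ij}\,\delta^ka_i=0$ in the
tensor algebra for all $j$, which forces $X_k=0$. This holds for all
$k$, a contradiction.

The odd cohomology of $M$ vanishes, so $\cG(M)=\cE^p(M)$. By Theorem
\ref{thm:Sullivan}, the inverse image $\Gamma'\subset\Gamma_M$ of
$\rho(\UT_m(\QQ))$ is an extension of an arithmetic subgroup of
$\UT_m$ by a finite group. It lies in $T_M$, since $H_*(M,\ZZ)$ is
torsion--free. The group $\Gamma'$ is virtually polycyclic, so it has
a torsion--free subgroup of finite index. This subgroup is isomorphic
to an arithmetic subgroup $\Delta$ of $\UT_m$.

Choose an integer $r>0$ such that $1+rE_{i,i+1}\in\Delta$ for all $i$.
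The automorphism $(g_{ij})\mapsto(r^{j-i}g_{ij})$ of $\UT_m(\QQ)$
carries the generators $1+E_{i,i+1}$ of $\UT_m(\ZZ)$ into $\Delta$.
Hence $\Delta$ contains a copy of $\UT_m(\ZZ)$.
\end{proof}

Every finitely generated torsion--free nilpotent group embeds in
$\UT_m(\ZZ)$ for some $m\geq 2$ (see \cite[Chapter 5]{Se}). So Theorem
\ref{thm:C} follows from Theorem \ref{thm:Torelli} and Proposition
\ref{prop:arith}.

\end{document}
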